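\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{euscript}

\newtheorem{THM}{Theorem}
\newtheorem{LMA}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{CORO}[THM]{Corollary}

\newcommand{\drop}{\smallsetminus}
\newcommand{\F}{\EuScript{F}}
\newcommand{\G}{\EuScript{G}}
\newcommand{\M}{\EuScript{M}}
\newcommand{\N}{\EuScript{N}}
\newcommand{\U}{\EuScript{U}}
\newcommand{\V}{\EuScript{V}}
\newcommand{\W}{\EuScript{W}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\disc}{\operatorname{disc}}

\begin{document}

\title[One Rayleigh difference]{One Rayleigh difference decides the half-plane property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a $3$-connected matroid has the half-plane property as soon as
one of its Rayleigh differences is nonnegative at all real points, or even as
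soon as one discriminant of a Rayleigh difference is nonpositive. This removes
the hypotheses on minors from the criterion of Wagner and Wei \cite{WW}.
The Rayleigh difference criterion extends to real polynomials of arbitrary
degrees. Without any connectivity assumption, we determine all the multiaffine
polynomials for which a given Rayleigh difference is nonnegative.
\end{abstract}

\maketitle

By a theorem of Br\"and\'en \cite{Br}, the half-plane property of a matroid
amounts to a system of polynomial inequalities, one for each pair of elements.
Wagner and Wei \cite{WW} showed that one of these inequalities is enough when
the single-element deletions and contractions are already known to have the
property. Their criterion is therefore recursive, and calls for a further
inequality for each minor that has not yet been settled. We prove here that
the recursion is unnecessary: for a $3$-connected matroid, any one of the
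inequalities implies all the others (Theorem \ref{matroid}). This comes from a
criterion for real polynomials that need be neither multiaffine nor have
positive coefficients (Theorem \ref{criterion}). When connectivity is dropped
as well, a nonnegative Rayleigh difference still always comes from a stable
polynomial, by a substitution (Theorem \ref{structure}).\\

Throughout, $E=\{1,\dots,m\}$ with $m\geq2$, and $Z(y_1,\dots,y_m)$ is a
nonzero real polynomial. Subscripts denote partial derivatives, $Z^e$ is the
result of setting $y_e=0$, and $\y_X=(y_c:c\in X)$. The \emph{Rayleigh
difference} of distinct indices $e,f$ is
$$\Delta Z\{e,f\}=Z_eZ_f-Z_{ef}Z.$$
An inequality between polynomials is meant to hold at all real points.
We call $Z$ \emph{stable} if it has no zero with all coordinates in the open
upper half-plane, and \emph{stable up to signs} if it becomes stable when some
of the $y_c$ are replaced by $-y_c$. We call $Z$ \emph{separately real-rooted}
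if giving real values to all variables but one always leaves a polynomial that
is zero or has only real roots. This is automatic when $Z$ is
\emph{multiaffine}, that is, of degree at most one in each variable.

By Hurwitz's theorem, a real specialization of a stable polynomial is stable or
zero, and every factor of a separately real-rooted polynomial is separately
real-rooted. In particular a stable $Z$ is separately real-rooted. It also
satisfies $\Delta Z\{e,f\}\geq0$: the function $-Z_e/Z$ has nonnegative
imaginary part on the product of upper half-planes, so its derivative
$\Delta Z\{e,f\}/Z^2$ with respect to $y_f$ is nonnegative at real points.

For multiaffine $Z$, Theorem 5.6 of \cite{Br} gives the converse when all pairs
$\{e,f\}$ are used. The sharpest form of the criterion of \cite{WW} that we
know is Theorem 3.1 of Wagner's survey \cite{Wa}: a multiaffine $Z$ is stable
if $\Delta Z\{e,f\}\geq0$ and the four polynomials $Z_e$, $Z^e$, $Z_f$, $Z^f$
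are stable or zero. Kummer and Sert \cite{KS} use these criteria to classify
the matroids on at most eight elements with the half-plane property. The work
closest to ours is that of Ercan \cite[Section 9]{Er}. He proves that a
$3$-connected matroid is regular if and only if one prescribed Rayleigh
difference is a square, that for binary matroids this is also equivalent to its
nonnegativity, and that the criterion for a square extends through $2$-sums.
Thus the binary case of the equivalence of (a) and (b) in Theorem \ref{matroid}
is his. Our starting point is the symmetry of the discriminant found in
\cite{WW}. We also use the congruence $\Delta Z\{e,f\}\equiv Z_eZ_f$ modulo
$Z$, which is exploited in \cite{KPV} for determinantal representations.

Suppose that $Z$ is irreducible over $\RR$ and involves every variable, and put
$$H=\{x\in\CC^E:\ Z(x)=0\text{ and }Z_g(x)\neq0\text{ for all }g\in E\}.$$
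Any $m-1$ of the variables are local coordinates on $H$. For distinct indices
$a,b,g,h$ define functions on $H$ by
$$w_{ag}=\frac{Z_{ag}}{Z_aZ_g},\qquad
[ab|gh]=w_{ag}+w_{bh}-w_{ah}-w_{bg}.$$
Then $[ab|gh]$ is the logarithmic derivative of $Z_g/Z_h$ along the vector
field $Z_a^{-1}\partial_a-Z_b^{-1}\partial_b$, which is tangent to $H$. Also
\begin{equation}\label{add}
[ab|gh]+[bc|gh]=[ac|gh]\qquad\text{and}\qquad [ab|gh]=[gh|ab].
\end{equation}
A set $X\subseteq E$ is \emph{separating} if $[ab|gh]=0$ on $H$ whenever
$g,h\in X$ and $a,b\notin X$. This is the classical condition, going back to
Goursat, for $Z=0$ to have locally the form
$\varphi(\y_X)=\psi(\y_{E\drop X})$. We say that $Z$ is \emph{$3$-connected}
if it is irreducible, involves every variable, and has no separating set $X$
with $2\leq|X|\leq m-2$. We will see that the basis-generating polynomial of a
$3$-connected matroid is $3$-connected.

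Call $Z$ \emph{admissible} if it is irreducible, involves every variable, and is
separately real-rooted. \emph{Until Theorem \ref{criterion} we assume that $Z$
is admissible.} The set $H(\RR)$ of real points is then nonempty. Hence $H$ is
irreducible over $\CC$, and every nonempty open subset of $H(\RR)$ is Zariski
dense in it. ``General'' means outside a proper Zariski closed subset. We study
the locally constant functions
$$\sigma_{gh}=\operatorname{sign}(Z_gZ_h):\ H(\RR)\longrightarrow\{1,-1\}.$$
Note that $\sigma_{gh}=\sigma_{eg}\sigma_{eh}$, and that
$\Delta Z\{e,f\}\geq0$ implies $\sigma_{ef}=1$.

\begin{LMA}\label{signs}
Suppose that for some $e$ all the functions $\sigma_{eg}$ are constant. Then
$Z$ becomes stable when each $y_g$ is replaced by $\sigma_{eg}y_g$.
\end{LMA}
\begin{proof}
After the replacement every $\sigma_{gh}$ equals $1$. It follows that
$Z_gZ_h\geq0$ at every real zero of $Z$, since a smooth real zero is a limit of
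points of $H(\RR)$. We prove stability by induction on $m$.

For real $t$ the polynomial $Z'=Z(y_1,\dots,y_{m-1},t)$ is nonzero, and for all
but finitely many $t$ it is squarefree. In that case write $Z'=FG$ with $F$
irreducible. If $F$ is univariate then it is real-rooted, hence stable.
Otherwise $F$ is admissible in its own variables, and at its general real zero
we have $G\neq0$ and $G^2F_gF_h=Z_gZ_h\geq0$. So $F$ is stable by induction.
By Hurwitz's theorem $Z'$ is stable for every real $t$, and so is the leading
coefficient of $Z$ in $y_m$.

Thus, while $y_1,\dots,y_{m-1}$ range over the upper half-plane, $Z$ has
constant degree in $y_m$ and no real root. The number of its roots in the upper
half-plane is therefore constant. At a general point $x'\in\RR^{m-1}$ all the
roots are real and simple, with partial derivatives $-Z_g/Z_m<0$. At
$x'+\mathrm{i}\varepsilon(1,\dots,1)$, for small $\varepsilon>0$, they all lie
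in the lower half-plane. So the constant number is zero.
\end{proof}

For $x\in H$ and $S\subseteq E$, the \emph{slice} $H_S(x)$ is the irreducible
component through $x$ of the smooth variety
$$\{x'\in H:\ x'_c=x_c\text{ for all }c\notin S\}.$$
Let $x$ be real and $|S|\geq2$. Exactly one irreducible factor of
$Z(\y_S,x_{E\drop S})$ vanishes at $x$, and we call it the \emph{polynomial of
the slice}. It is admissible, and $H_S(x)$ is a dense Zariski open subset of
its zero set. On $H_S(x)$ it gives the same ratios $Z_g/Z_h$ ($g,h\in S$) as
$Z$ does. The next lemma is a standard property of separating real curves.

\begin{LMA}\label{curve}
Let $x\in H(\RR)$, and let $\Gamma$ be the compact Riemann surface of the real
curve $H_{\{g,h\}}(x)$. Then each of $y_g,y_h$ takes values in $\PP^1(\RR)$
only on $\Gamma(\RR)$, and $\sigma_{gh}$ is constant on the real points of
$H_{\{g,h\}}(x)$.
\end{LMA}
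\begin{proof}
A point of the slice at which $y_g$ is real is a real point, by separate
real-rootedness. So $y_g^{-1}(\PP^1(\RR))\drop\Gamma(\RR)$ is finite. As $y_g$
is an open map, this set has no isolated points, so it is empty. The same
applies to $y_h$. Now $\Gamma\drop\Gamma(\RR)$ has at most two components. They
must be the sets $\mathrm{Im}(y_g)>0$ and $\mathrm{Im}(y_g)<0$, and likewise
for $y_h$. Hence $\mathrm{Im}(y_g)\mathrm{Im}(y_h)$ has constant sign off
$\Gamma(\RR)$. This is the sign of $dy_h/dy_g=-Z_g/Z_h$ at every real point of
the slice.
\end{proof}

Say that $\sigma_{gh}$ is \emph{$S$-constant} if it is constant on the real
points of $H_S(x)$ for general $x\in H(\RR)$. This property passes to subsets
of $S$, and $E$-constant simply means constant.

\begin{LMA}\label{glue}
If $\sigma=\sigma_{gh}$ is $S$-constant and $T$-constant, and
$S\cap T\neq\varnothing$, then $\sigma$ is $(S\cup T)$-constant.
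\end{LMA}
\begin{proof}
Shrinking $T$, assume that $S\cap T=\{c\}$. Let $x_0\in H(\RR)$ be general and
put $H'=H_{S\cup T}(x_0)$. Consider the set $\Omega$ of pairs
$(x,x')\in H'\times H'$ for which $H_S(x)$ meets $H_T(x')$. It is
constructible, by Chevalley's theorem. Indeed, two points of $H$ that agree
outside $S$ lie in different slices exactly when the specialized polynomial is
a product of two factors, one vanishing at each point. Using the local
coordinates other than $y_c$, one sees that $\Omega$ contains a neighbourhood
of $(x_0,x_0)$. Since $H'\times H'$ is irreducible, $\Omega$ contains the
general pair.

Take a general real pair $(x,x')$ and a point $x''\in H_S(x)\cap H_T(x')$.
Every coordinate of $x''$ other than $x''_c$ is a coordinate of $x$ or of $x'$,
so $x''$ is real. Therefore $\sigma(x)=\sigma(x'')=\sigma(x')$. By continuity
$\sigma$ is constant on $H'(\RR)$.
\end{proof}

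Call a triple $efg$ of distinct indices \emph{good} if $\sigma_{ef}$ is
$\{e,f,g\}$-constant, and \emph{bad} otherwise. The order of the indices does
not matter. For if $efg$ is good then $\sigma_{eg}=\sigma_{ef}\sigma_{fg}$ is
both $\{e,g\}$-constant and $\{f,g\}$-constant, by Lemma \ref{curve}, and Lemma
\ref{glue} applies. These two lemmas also show that, for $e,g\in S$,
\begin{equation}\label{span}
\text{if $egh$ is good for all $h\in S\drop\{e,g\}$, then $\sigma_{eg}$ is
$S$-constant.}
\end{equation}
The main step is that a change of sign forces an algebraic identity.

\begin{PROP}\label{four}
If $abg$ and $abh$ are good and $agh$ is bad, then $[ab|gh]=0$ on $H$.
\end{PROP}
\begin{proof}
Let $Q=\{a,b,g,h\}$. The real points $x$ for which $\sigma_{ag}$ is not
constant on the real points of $H_Q(x)$ are Zariski dense in $H$. For general
$x$ the triples $abg$ and $abh$ remain good for the polynomial of this slice.
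So it suffices to prove the identity when $E=Q$, the triples $abg$ and $abh$
are good, and $\sigma_{ag}$ is not constant.

Let $C_h$ be the smooth projective real curve whose function field is the
algebraic closure of $\RR(y_h)$ in $\RR(H)$. The function $y_h$ factors through
a morphism $\pi_h:H\to C_h$, and it is a local coordinate on the image. By
Bertini's theorem the general fibre of $\pi_h$ is irreducible, and so it is a
slice $H_{\{a,b,g\}}(x)$. The fibre over a general real point has Zariski dense
real points, obtained by giving $y_a$ and $y_b$ general real values. Since
$abg$ is good, outside finitely many fibres we have
$$\sigma_{ag}=s\circ\pi_h,$$
where $s$ is a function with values $\pm1$ on the complement of a finite subset
of $C_h(\RR)$. It is locally constant, because $\pi_h$ is a submersion, but it
is not constant. In the same way we obtain $\pi_g:H\to C_g$ and
$\sigma_{ah}=t\circ\pi_g$.

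Let $u$ be the bounded harmonic function on $C_h\drop C_h(\RR)$ with boundary
values $s$ outside a finite set. It is unique, by the maximum principle for
bounded functions, and so is invariant under conjugation. Conjugation permutes
the (one or two) components transitively, so $u$ is constant on no component.
At a real point $p$ outside the finite set, $u$ extends harmonically across
the boundary from either side, by reflection. Let $\alpha(p)$ be the length of
its gradient at $p$ in the coordinate $y_h$; this is the same from both sides.
By Hopf's lemma $\alpha(p)>0$. Define $v$ and $\beta\geq0$ similarly from
$C_g$, $t$ and $y_g$.

Now let $x\in H(\RR)$ be general, and let $\Gamma$ be as in Lemma \ref{curve}.
By that lemma, the nonconstant maps $\pi_h:\Gamma\to C_h$ and
$\pi_g:\Gamma\to C_g$ send nonreal points to nonreal points, and
$\sigma_{ag}\sigma_{ah}=\sigma_{gh}$ has a constant value $\epsilon$ on the
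real points of the slice. Thus $u\circ\pi_h-\epsilon\,v\circ\pi_g$ is bounded
and harmonic on $\Gamma\drop\Gamma(\RR)$, with boundary values zero outside a
finite set. It is therefore zero. Comparing gradients at $x$ gives
$$\left|\frac{Z_g(x)}{Z_h(x)}\right|=\left|\frac{dy_h}{dy_g}\right|
=\frac{\beta(\pi_g(x))}{\alpha(\pi_h(x))}.$$
The right side does not change when $x$ moves in $H(\RR)$ with $x_g$ and $x_h$
fixed. So $[ab|gh]$ vanishes at general real points, and hence on $H$.
\end{proof}

An algebraic function $\varphi(\y_X)$ is \emph{totally real} if it is a branch
of a root of a nonzero real polynomial $P(\y_X,t)$ that has only real roots in
$t$ for general real $\y_X$. Real rational functions are examples.

\begin{LMA}\label{subst}
Let $X$ be separating, let $g\in X$ and $e\notin X$, and let $x\in H(\RR)$.
There is a nonconstant totally real function $\varphi(\y_X)$, analytic near
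$x$, such that the substitution
$$y_g\mapsto\varphi(\y_X),\qquad y_h\mapsto x_h\quad(h\in X\drop\{g\})$$
fixes $x$ and maps a neighbourhood of $x$ in $H$ into $H$. If $Z$ is
multiaffine then $\varphi=A/B$ with $A,B\in\RR[\y_X]$ multiaffine, and
$Z=AP+BQ$ with $P,Q\in\RR[\y_{E\drop X}]$.
\end{LMA}
\begin{proof}
Near $x$, solve $Z=0$ as $y_e=F(\y_X,\y_Y)$, where $Y=E\drop(X\cup\{e\})$.
Define $\varphi$ implicitly by $\varphi(x_X)=x_g$ and
\begin{equation}\label{phi}
F(\y_X,x_Y)=F(\varphi,x_{X\drop\{g\}},x_Y).
\end{equation}
For $h\in X$ the ratio $F_h/F_g=Z_h/Z_g$ is independent of $\y_Y$, since $X$ is
separating. It therefore equals $\varphi_h/\varphi_g$. So for fixed $\y_Y$ the
function $F$ is constant on the local level sets of $\varphi$. Since
$\varphi(t,x_{X\drop\{g\}})=t$, the substitution leaves $F$ unchanged.

Let $R(y_e,\y_X)$ and $N(y_e,y_g)$ be the polynomials of the slices
$H_{X\cup\{e\}}(x)$ and $H_{\{e,g\}}(x)$. Then $\varphi$ is a root of the
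resultant of $R(y_e,\y_X)$ and $N(y_e,t)$ with respect to $y_e$. As $R$ and $N$
are admissible, this resultant is nonzero and real-rooted in $t$ for general
real $\y_X$.

If $Z$ is multiaffine then the left side of \eqref{phi} is a ratio of
multiaffine polynomials, and the right side is a M\"obius function of
$\varphi$. So $\varphi=A/B$ as stated. The polynomial
$B\cdot Z(A/B,x_{X\drop\{g\}},\y_{E\drop X})$ has the form $AP+BQ$. It is
nonzero, multiaffine, and vanishes on an open subset of $H$, so it is a
constant multiple of $Z$.
\end{proof}

\begin{LMA}\label{parts}
Suppose that $\sigma_{ef}$ is constant. Then $E\drop\{e,f\}$ has a partition
into separating sets $X_1,\dots,X_k$ with the following property. If
$g_i\in X_i$ and $S=\{e,f,g_1,\dots,g_k\}$, then $\sigma_{eg}$ is $S$-constant
for every $g\in S$. In particular, if all the $X_i$ are singletons then $Z$ is
stable up to signs.
\end{LMA}
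\begin{proof}
Join $g,h\in E\drop\{e,f\}$ by an edge when $egh$ is bad, and let the $X_i$ be
the components of this graph. Every triple $efg$ is good. So if $gh$ is an edge
in $X_i$ and $a\notin X_i\cup\{e\}$, then $eag$ and $eah$ are good, and
$[ea|gh]=0$ by Proposition \ref{four}. By \eqref{add}, $X_i$ is separating.
Every triple in $S$ that contains $e$ is good, and the remaining assertions
follow from \eqref{span} and Lemma \ref{signs}.
\end{proof}

\begin{THM}\label{criterion}
Let $Z$ be a $3$-connected real polynomial, and let $e,f$ be any two distinct
indices. Then these conditions are equivalent:\\
\textup{(a)}\ $Z$ becomes stable on changing the signs of some variables other
than $y_e$ and $y_f$;\\
\textup{(b)}\ $Z$ is separately real-rooted and $\Delta Z\{e,f\}\geq0$.\\
When they hold, it suffices to change the signs of those $y_g$ for which
$Z_eZ_g<0$ at one arbitrarily chosen point of $H(\RR)$. If in addition $Z$ is
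homogeneous with nonnegative coefficients, then $Z$ itself is stable.
\end{THM}
\begin{proof}
Stable polynomials satisfy (b), and (b) is unaffected by the sign changes in
(a). Conversely, assume (b). Then $Z$ is admissible and $\sigma_{ef}=1$. By
$3$-connectivity the sets $X_i$ of Lemma \ref{parts} are singletons, so every
$\sigma_{eg}$ is constant. Lemma \ref{signs} gives (a), with the stated signs.

Finally, let $Z$ be any homogeneous polynomial with nonnegative coefficients
that becomes stable on changing the signs of $\y_X$. Let $p(t)$ be its value
when the variables of $X$ equal $t$ and the others equal $1$. By stability and
homogeneity $p$ has no root outside $[0,\infty)$, and it has no positive root.
So $p$ is a monomial. Thus $Z$ is homogeneous in $\y_X$, and the change of
signs only multiplies $Z$ by $\pm1$.
\end{proof}

For multiaffine $Z$, condition (b) is the single inequality
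$\Delta Z\{e,f\}\geq0$. Next we find what this inequality means when $Z$ is not
$3$-connected.

\begin{THM}\label{structure}
Let $Z$ be admissible. Then $\Delta Z\{e,f\}\geq0$ if and only if there are a
partition $X_1,\dots,X_k$ of $E\drop\{e,f\}$, a real stable polynomial $W$, and
nonconstant totally real functions $\varphi_i(\y_{X_i})$ such that
$$W(y_e,y_f,\varphi_1,\dots,\varphi_k)=0$$
on a nonempty open subset of $H$. If $Z$ is multiaffine, this holds if and only
if
$$Z=B_1\cdots B_k\,W(y_e,y_f,A_1/B_1,\dots,A_k/B_k),$$
where $W$ is real, stable and multiaffine, and $A_i,B_i\in\RR[\y_{X_i}]$ are
multiaffine and linearly independent.
\end{THM}
\begin{proof}
Let $\Delta Z\{e,f\}\geq0$, so that $\sigma_{ef}=1$. Take $X_i$, $g_i$ and $S$
from Lemma \ref{parts}, and let $x\in H(\RR)$ be general. By Lemma \ref{signs},
the polynomial $W$ of the slice $H_S(x)$ is stable after changing the signs of
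some of the $y_{g_i}$. The substitutions of Lemma \ref{subst} for
$X_1,\dots,X_k$ together map a neighbourhood of $x$ in $H$ into $H_S(x)$.
Absorbing the signs into the $\varphi_i$ gives the required relation. In the
multiaffine case $\varphi_i=A_i/B_i$. Clearing denominators then gives a nonzero
multiaffine polynomial that vanishes on $H$, hence a constant multiple of $Z$.

Conversely, multiply the expressions $W(y_e,y_f,\varphi_1,\dots,\varphi_k)$
over all choices of conjugates of the $\varphi_i$ over $\RR(\y_{X_i})$, and
clear denominators. The result is a polynomial divisible by $Z$. It is nonzero,
since nonconstant functions of disjoint sets of variables are algebraically
independent. For general real values of $\y_{E\drop\{e,f\}}$ it is a constant
times a product of real specializations of $W$, and so is stable in
$y_e,y_f$. The same is then true of $Z$. Hence $\Delta Z\{e,f\}\geq0$ at
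general real points, and so at all of them.
\end{proof}

Irreducibility is no restriction here. If $Z=\prod F^{n_F}$ is separately
real-rooted, with distinct irreducible factors $F$, then
$$\Delta Z\{e,f\}/Z^2=\sum n_F\,\Delta F\{e,f\}/F^2.$$
Only factors involving both $y_e$ and $y_f$ contribute. Near a general real
zero of such a factor the dominant term is $n_FF_eF_f/F^2$. So
$\Delta Z\{e,f\}\geq0$ forces $\sigma_{ef}=1$ for $F$, which is all that the
proof used. Thus $\Delta Z\{e,f\}\geq0$ if and only if each such factor is as
in Theorem \ref{structure}.

For multiaffine polynomials the hypothesis can be weakened further, from one
pair to one good triple. Observe that four indices never contain exactly one
bad triple. For if $efg$, $efh$ and $egh$ are good, then
$\sigma_{fg}=\sigma_{ef}\sigma_{eg}$ is $\{e,f,g,h\}$-constant by \eqref{span}.

\begin{LMA}\label{family}
Let $Z$ be admissible and $3$-connected, and let $\G$ be a nonempty family of
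good triples. Suppose that whenever $T\in\G$ and $h\notin T$, the set
$T\cup\{h\}$ contains another good triple, and that if there is only one such
triple then it belongs to $\G$. Then $Z$ is stable up to signs.
\end{LMA}
\begin{proof}
Take $efg\in\G$. If no set $\{e,f,g,h\}$ contains a bad triple then
$\sigma_{ef}$ is constant by \eqref{span}, and Lemma \ref{parts} applies.
Otherwise such a set contains exactly two bad triples, and we may assume that
they are $egh$ and $fgh$. We derive a contradiction.

Join $u,v\in E\drop\{e,f\}$ by an edge when $euv$ and $fuv$ are both bad, and
let $X$ be the component of $g$. Then $2\leq|X|\leq m-2$. Moving along edges
shows that $efu\in\G$ for all $u\in X$. So $[ef|uv]=0$ for every edge $uv$ of
$X$, by Proposition \ref{four}. We claim that also $[ea|uv]=0$ for every
$a\notin X\cup\{e,f\}$. By \eqref{add} this makes $X$ separating, contrary to
$3$-connectivity.

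If $eau$ and $eav$ are both good, or if $fau$ and $fav$ are both good, the
claim follows from Proposition \ref{four} and \eqref{add}. Neither $au$ nor
$av$ is an edge. So in the remaining case we may assume that $eau$ and $fav$
are good, while $fau$ and $eav$ are bad. The set $\{e,f,a,u\}$ shows that $efa$
is bad and that $eau\in\G$. The set $\{e,a,u,v\}$ then shows that $auv$ is
good. By Proposition \ref{four}, every term on the right of the identity
$$2[ea|uv]=[ef|uv]-[eu|fa]+[fv|ea]-[au|ev]+[av|fu]$$
vanishes. This proves the claim.
\end{proof}

Now let $Z$ be multiaffine. Write $\Delta Z\{e,f\}=Ay_g^2+By_g+C$ and put
$$DZ\{e,f,g\}=B^2-4AC.$$
By Proposition 1 of \cite{WW}, this is symmetric in $e,f,g$. (It is Cayley's
hyperdeterminant; see \cite{AV}.) Plainly $\Delta Z\{e,f\}\geq0$ implies
$DZ\{e,f,g\}\leq0$.

Suppose that $Z$ is also admissible. The polynomial of a slice involves all the
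variables of the slice, so it is the whole specialization of $Z$. Moreover
$\sigma_{ef}$ is the sign of the nonzero polynomial $\Delta Z\{e,f\}$, and
$y_g$ takes all but finitely many real values on the real points of
$H_{\{e,f,g\}}(x)$. Hence \emph{$efg$ is good if and only if
$DZ\{e,f,g\}\leq0$.}

If $efg$ is good and $efh$ is bad, then $\Delta Z\{e,f\}$ factors as a
polynomial in $y_g$ times a polynomial in $y_h$ over the field
$K=\RR(\y_{E\drop\{e,f,g,h\}})$. To see this, fix a real point at which
$DZ\{e,f,h\}>0$. There $\Delta Z\{e,f\}$ is a binary quadratic form $q(y_h)$
with two distinct zeros in $\PP^1(\RR)$. Changing only the value of $y_g$ gives
a form $q'$ with $qq'\geq0$, and so $q'$ is a multiple of $q$. Thus the matrix
of coefficients of $\Delta Z\{e,f\}$ in $y_g,y_h$ has rank one on an open set
of real values of the other variables, and hence over $K$. In particular, if
$efg$ is the only good triple in $\{e,f,g,h\}$, then over $K$ we have
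\begin{equation}\label{split}
\begin{aligned}
\Delta Z\{f,g\}&=\alpha_e(y_e)\,s_e(y_h),\\
\Delta Z\{e,g\}&=\alpha_f(y_f)\,s_f(y_h),\\
\Delta Z\{e,f\}&=\alpha_g(y_g)\,s_g(y_h).
\end{aligned}
\end{equation}
Here, and on the forms $\ell$ and $R$ below, subscripts are only labels.

\begin{THM}\label{discr}
Let $Z$ be multiaffine and $3$-connected. If for some triple the polynomial
$DZ\{e,f,g\}$ is nonpositive and not identically zero, then $Z$ is stable up to
signs.
\end{THM}
\begin{proof}
We apply Lemma \ref{family} to the family $\G$ of good triples with nonzero
discriminant. Let $efg\in\G$ and let $h$ be a fourth index.

Suppose that $efg$ is the only good triple in $\{e,f,g,h\}$. By \eqref{split},
$DZ\{e,f,g\}=\disc(\alpha_c)s_c^2$ for each $c\in\{e,f,g\}$. So we may take
$s_e=s_f=s_g=s$. Since $efh$ is bad, we can give the other variables general
real values with $\disc(s)>0$. Each $\alpha_c$ then has negative discriminant,
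and so has constant sign, while $s$ changes sign. This is impossible, because
$\alpha_e\alpha_f\alpha_gs^3=(Z_eZ_fZ_g)^2$ on $H$.

Suppose next that $efh$, say, is the only other good triple. Then $[ef|gh]=0$
by Proposition \ref{four}. The ratio $\rho=\Delta Z\{e,h\}/\Delta Z\{e,g\}$
does not involve $y_e$ and equals $Z_h/Z_g$ on $H$, so it is independent of
$y_f$. Hence $DZ\{e,f,h\}=\rho^2DZ\{e,f,g\}\neq0$, and $efh\in\G$.
\end{proof}

We turn to matroids, for which our reference is \cite{Ox2}. A matroid $\M$ on
$E$ has the \emph{half-plane property (HPP)} if its basis-generating polynomial
$$M(\y)=\sum_B\ \prod_{e\in B}y_e$$
is stable. From \cite{COSW} we need only that the HPP passes to minors, and
that the Fano matroid $\F_7$ and its dual do not have it.

As $B$ ranges over the bases, $|B\cap X|$ takes exactly $\lambda(X)+1$ values,
where $\lambda(X)=r(X)+r(E\drop X)-r(E)$. If $\M$ is connected then $M$ is
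admissible, since a factorization of $M$ would split $\M$ as a direct sum.
Arrange the coefficients of $M$ in a matrix, with rows indexed by monomials in
$\y_X$ and columns by monomials in $\y_{E\drop X}$. This matrix is block
diagonal with $\lambda(X)+1$ nonzero blocks. If $X$ is separating then its rank
is at most two, by Lemma \ref{subst}. Thus
\begin{equation}\label{lambda}
\lambda(X)\leq1\quad\text{for every separating set $X$.}
\end{equation}
In particular $M$ is $3$-connected whenever $\M$ is. For matroids we can also
dispense with the nonvanishing hypothesis of Theorem \ref{discr}.

\begin{LMA}\label{alone}
Let $\M$ be $3$-connected, and let $Z=M$. Then no set of four indices contains
exactly one good triple.
\end{LMA}
\begin{proof}
Suppose that $efg$ is the only good triple in $\{e,f,g,h\}$. The proof of
Theorem \ref{discr} shows that $DZ\{e,f,g\}=0$. Homogenize in each variable
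separately. Then $Z$ is an irreducible multilinear form on $(\PP^1)^E$, and
each Rayleigh difference has degree two in each of the other $m-2$ variables.
A form \emph{involves} the indices in which it has positive degree.

Each $\alpha_c$ in \eqref{split} has discriminant zero. Up to a factor in $K$,
it is therefore the square of an irreducible form $\ell_c$ that involves $c$
and no other index among $e,f,g,h$. As $\ell_c^2$ divides a Rayleigh
difference, $\ell_c$ is multilinear. Let $R_c$ be the resultant of $Z$ and
$\ell_c$ with respect to $y_c$, that is, the value of $Z$ at the root of
$\ell_c$. It is nonzero because $Z$ is irreducible.

Since $\Delta Z\{f,g\}$ vanishes at the root of $\ell_e$, the form $R_e$ is a
product of a linear form in $y_f$ and a linear form in $y_g$ over $K(y_h)$. At
the root of the first of these, the $2\times2$ determinant $\Delta Z\{e,g\}$
vanishes. So that factor is proportional to $\ell_f$, and likewise the second
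is proportional to $\ell_g$. Hence
$$R_e=\ell_f\,\ell_g\,A\,C,$$
where $A$ is irreducible and linear in $y_h$, neither $A$ nor $C$ involves
$e,f,g$, and $C$ does not involve $h$. Both $\Delta Z\{e,f\}$ and
$\Delta Z\{e,g\}$ vanish at the root of $A$, so they are divisible by
$A\ell_g^2$ and $A\ell_f^2$ respectively. Thus $A$ shares no index with
$\ell_f$ or $\ell_g$.

We claim that $\ell_e$ shares no index with $\ell_f$, or else none with $A$.
Suppose that it shares $c$ with $\ell_f$ and $d$ with $A$, so that $c\neq d$.
By symmetry $\ell_e\ell_f$ divides $R_g$, and comparing degrees in $y_c$ shows
that $\ell_g$ involves $c$. Give general values to the variables outside
$\{c,d,f,g,h\}$. Then $\ell_e=0$ is an irreducible curve $\Gamma$ of bidegree
$(1,1)$ in the variables $y_c,y_d$. On $\Gamma$ the forms $Z$ and $R_e$ have the
same zeros, apart from finitely many points that are independent of
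$y_f,y_g,y_h$. The factors $\ell_f$, $\ell_g$, $A$ have zeros on $\Gamma$ that
move with $y_f$, $y_g$, $y_h$ respectively, each being independent of the other
two variables. So for general $y_f,y_g,y_h$ the form $Z$ has at least three
zeros on $\Gamma$, without vanishing identically there. But curves of bidegree
$(1,1)$ have intersection number two. This proves the claim.

Accordingly, let $\ell'$ be one of $\ell_f,A$ whose set $X'$ of indices is
disjoint from the set $X$ of indices of $\ell_e$. Then $X\cup X'$ has at least
two elements, and omits two of $f,g,h$. Extend $u_0=\ell_e$ to a basis
$u_0,u_1,\dots$ of the multilinear forms on $X$, and write $Z=\sum u_nP_n$ with
the $P_n$ multilinear on $E\drop X$. The resultants of $u_1,u_2,\dots$ with
$\ell_e$ are linearly independent forms in $\y_X$. As $\ell'$ divides $R_e$, it
divides $P_n$ for all $n\geq1$. Thus
$$Z=\ell_eP+\ell'Q,$$
where $P$ involves no index of $X$, and $Q$ none of $X'$.

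In the original variables, $\ell_e$ and $\ell'$ divide nonzero homogeneous
polynomials, and so are homogeneous, say of degrees $\delta$ and $\delta'$. For
a basis $B$ put $i=|B\cap X|-\delta$ and $j=|B\cap X'|-\delta'$. We have shown
that $ij=0$ for every basis. Neither $i$ nor $j$ is constant, since $\M$ is
connected. Passing to the dual matroid reverses their signs, so we may assume
that $\max i>0$. The greedy algorithm gives a basis that maximizes $i$ and
minimizes $j$, whence $\min j=0$. Then $\max j>0$, and in the same way
$\min i=0$. Let $n=\max(i+j)$. The greedy algorithm gives bases with
$(i,j)=(n,0)$ and $(i,j)=(0,n)$. The bases with $i+j=n$ are the bases of a
matroid, so single exchanges lead to one with $(i,j)=(1,n-1)$. Hence $n=1$, and
$\lambda(X\cup X')\leq1$. This contradicts $3$-connectivity.
\end{proof}

\begin{THM}\label{matroid}
Let $\M$ be a $3$-connected matroid, and let $e,f,g$ be any three distinct
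elements. Then these conditions are equivalent:\\
\textup{(a)}\ $\M$ has the half-plane property;\\
\textup{(b)}\ $\Delta M\{e,f\}\geq0$;\\
\textup{(c)}\ $DM\{e,f,g\}\leq0$.
\end{THM}
\begin{proof}
We have seen that (a) implies (b) and that (b) implies (c). Assume (c). By
\eqref{lambda} and Lemma \ref{alone}, Lemma \ref{family} applies to the family
of all good triples. So $M$ is stable up to signs, and it is stable by the last
paragraph of the proof of Theorem \ref{criterion}.
\end{proof}

The proof is unchanged if the bases are given arbitrary positive weights. For
matroids that are only connected, the inequality (b) tests exactly the part of
the matroid that lies between $e$ and $f$.

\begin{THM}\label{sums}
Let $e,f$ be distinct elements of a connected matroid $\M$. Whenever the matroid
is a $2$-sum $\M'\oplus_2\M''$ with $e,f$ in $\M'$, and with at least three
elements in each summand, replace it by $\M'$. Let $\N$ be a matroid at which
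this process stops. Then $\Delta M\{e,f\}\geq0$ if and only if $\N$ has the
half-plane property.
\end{THM}
\begin{proof}
If $p$ is the basepoint of the $2$-sum then $M=B\cdot M'|_{y_p=A/B}$, where
$A=(M'')^p$ and $B=(M'')_p$. Hence
$$\Delta M\{e,f\}=B^2\cdot\Delta M'\{e,f\}\big|_{y_p=A/B}.$$
The function $A/B$ is nonzero and homogeneous of degree one, so it takes every
nonzero real value. Thus $\Delta M\{e,f\}\geq0$ if and only if
$\Delta N\{e,f\}\geq0$. This holds if $\N$ has the HPP. Conversely, suppose
that it holds. The matroid $\N$ is connected, and has no $2$-separation with
$e$ and $f$ on the same side. By \eqref{lambda}, the sets $X_i$ of Lemma
\ref{parts} are singletons. So $N$ is stable up to signs, and hence stable.
\end{proof}

A square has zero discriminant in each variable, so the following consequence
of Theorem \ref{matroid} strengthens Ercan's test for regularity.

\begin{CORO}
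Let $e,f,g$ be any three distinct elements of a $3$-connected matroid $\M$.
Then $\M$ is regular if and only if $DM\{e,f,g\}$ is identically zero.
\end{CORO}
\begin{proof}
If $\M$ is regular then $\Delta M\{e,f\}$ is a square (see \cite{Er}).
Conversely, let $DM\{e,f,g\}=0$. This equation passes to every minor containing
$e,f,g$, by taking the constant term or the coefficient of $y_h^4$. Oxley
\cite{Ox1} proved that any three elements of a nonbinary $3$-connected matroid
lie in a $\U_{2,4}$-minor, or form the rim or the spokes of a $\W^3$-minor. In
each of these three cases, direct calculation shows that the discriminant of
the minor is $-3$ times the square of the product of its remaining variables.
So $\M$ is binary. By Theorem \ref{matroid} it has the HPP, and so has no minor
$\F_7$ or $\F_7^*$. By Tutte's excluded-minor theorem, $\M$ is regular.
\end{proof}

The seven matroids treated in \cite{WW}, including the V\'amos matroid $\V_8$,
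are $3$-connected. So each of the seven sum-of-squares identities given there
proves the HPP on its own, with no need to identify any minor. We close with
examples showing that the hypotheses of our criteria are needed.\\

\noindent$\bullet$\ \
$\M=\F_7$ with an element $f$ added in parallel to $e$:\\
Here $\Delta M\{e,f\}=M_e^2\geq0$, but $\M$ does not have the HPP. So
$3$-connectivity cannot be weakened to connectivity in Theorem \ref{matroid}.\\

\noindent$\bullet$\ \
$Z=y_1+y_2+y_3^3$:\\
This is $3$-connected and $\Delta Z\{1,2\}=1$, but it is not stable up to
signs. So separate real-rootedness cannot be omitted from Theorem
\ref{criterion}(b).\\

\noindent$\bullet$\ \
$Z=1+y_1y_3+y_2y_3$:\\
This is $3$-connected, with $\Delta Z\{1,2\}=y_3^2$ and $\Delta Z\{1,3\}=-1$.
So for an inhomogeneous polynomial a change of signs may be required, even when
the coefficients are positive.\\

\noindent$\bullet$\ \
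$Z=y_1+y_3+y_2y_4+y_3y_4$:\\
For each splitting of the variables into two pairs the coefficient matrix has
rank three, so $Z$ is $3$-connected by Lemma \ref{subst}. We have
$\Delta Z\{1,2\}=y_4$. Thus $DZ\{1,2,3\}=0$, and $Z$ is not stable up to signs.
So the nonvanishing hypothesis cannot be omitted from Theorem \ref{discr}.

\begin{thebibliography}{99}

\bibitem{AV} A. Al Ahmadieh and C. Vinzant,
\emph{Characterizing principal minors of symmetric matrices via determinantal
multiaffine polynomials}, arXiv:2105.13444.

\bibitem{Br} P. Br\"and\'en,
\emph{Polynomials with the half-plane property and matroid theory},
Adv. Math. \textbf{216} (2007), 302--320.

\bibitem{COSW} Y.-B. Choe, J.G. Oxley, A.D. Sokal, and D.G. Wagner,
\emph{Homogeneous multivariate polynomials with the half-plane property},
Adv. in Appl. Math. \textbf{32} (2004), 88--187.

\bibitem{Er} E. Ercan,
\emph{White's conjecture, exchange defects and sharp Gr\"obner bounds for
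matroids}, arXiv:2612.02473.

\bibitem{KPV} M. Kummer, D. Plaumann, and C. Vinzant,
\emph{Hyperbolic polynomials, interlacers, and sums of squares},
Math. Program. \textbf{153} (2015), 223--245.

\bibitem{KS} M. Kummer and B. Sert,
\emph{Matroids on eight elements with the half-plane property and related
concepts}, arXiv:2111.09610.

\bibitem{Ox1} J.G. Oxley,
\emph{On nonbinary $3$-connected matroids},
Trans. Amer. Math. Soc. \textbf{300} (1987), 663--679.

\bibitem{Ox2} J.G. Oxley,
\emph{Matroid Theory}, second edition, Oxford University Press, 2011.

\bibitem{Wa} D.G. Wagner,
\emph{Multivariate stable polynomials: theory and applications},
Bull. Amer. Math. Soc. \textbf{48} (2011), 53--84.

\bibitem{WW} D.G. Wagner and Y. Wei,
\emph{A criterion for the half-plane property},
Discrete Math. \textbf{309} (2009), 1385--1390; arXiv:0709.1269.

\end{thebibliography}

\end{document}
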